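\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{On Dual Rate Regions as Measures of Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A region attached to a joint distribution tensorizes if i.i.d.\ repetition leaves it
fixed, and it is a measure of correlation if local noise can only enlarge it. Beigi and
Gohari showed that the dual of every additive rate region has the first property, and that
the duals of three source coding problems have both. We give a self-contained proof of
these results. The first, their Theorem~1, is a change of scale, and we do not improve on
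their argument for it. The simplification is in the second. We replace their case analysis,
Fano inequalities and appeals to the Slepian-Wolf theorem by one estimate on the size of a
list, which follows from Bayes' rule. This treats the three problems together and allows
any number of helpers. We also show that the single-letter region they state for the fork
network does not tensorize, and we modify it so that it does.
\end{abstract}

%*****************************************************
\section{Introduction}
Tensorizing measures of correlation are a standard tool for proving that one distribution
cannot be simulated from another~\cite{KA}. Suppose that several parties hold the
components of $n$ independent copies of a source $X$, and wish to produce one sample of a
source $Y$ without communicating. Suppose also that we have a region $\Upsilon(\cdot)$ which
is the same for $X^n$ as for $X$, and which never shrinks under local operations. Then the
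parties can succeed only if $\Upsilon(X)\subseteq\Upsilon(Y)$, whatever the value of $n$.

Maximal correlation~\cite{Wit} and the hypercontractivity ribbon~\cite{AG} give the
classical obstructions of this kind. Beigi and Gohari~\cite{BG} found a way of producing
such obstructions from source coding problems. We first recall how the two required
properties have been proved.

\subsection{Tensorization}
A rate region $\cR$ is \emph{additive} if $\cR(X^n)=n\cR(X)$. Its \emph{dual} $\Upsilon(X)$
collects the linear inequalities between rates and entropies that hold throughout $\cR(X)$.
Theorem~1 of~\cite{BG}, the main theorem of that paper, says that the dual of an additive
region tensorizes.\footnote{All references to~\cite{BG} are to its arXiv version.} The
reason is that repetition multiplies every term of such an inequality by $n$.

\subsection{Data processing}
The real work is to show that the dual is a measure of correlation. This is done
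in~\cite[Sections 3--5]{BG} for three networks in turn. Each local channel is split into two
steps: adjoining independent noise, and applying a function. The second step is handled by
the Slepian-Wolf theorem~\cite{SW}. For the first, Fano's inequality turns a code into
entropy bounds, and the Slepian-Wolf theorem, applied to many repetitions of that code,
turns the bounds back into a code. The fork network needs one bound for every subset of the
transmitters.

Two other routes are available. When the dual has a single-letter formula, short algebraic
proofs are known; see~\cite[Appendix C]{BG} and~\cite{AGKN, LCCV, BGPhi, WG}. They apply to a
rate region only after its capacity theorem has been proved, and with two helpers no such
theorem is known in general (see~\cite{KM} for a special case). One can also start from the
multi-letter description of source networks by Csisz\'ar and K\"orner~\cite{CK}, which
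again rests on a converse and a Slepian-Wolf type coding theorem.

\subsection{Our contributions}
We reprove~\cite[Theorem 1]{BG} in full generality as Theorem~\ref{thm:tens}. The proof takes
one line, but it is the same rescaling as in~\cite{BG}. \emph{For that statement taken alone
we have no simpler argument.} What we simplify is the proof of the combined result, that the
dual regions are tensorizing measures of correlation.

The idea is to convert a code for the noisy source directly into a code for the original
source, one encoder at a time. A receiver that is missing one message can try all of its
values, and so obtains a list that contains the noisy block. By Bayes' rule, pulling the list
back through the channel multiplies its expected size by at most about
$2^{N(H(X_i)-H(Y_i))}$, where $N$ is the blocklength. A hash then picks out the true block.
The proof (Theorem~\ref{thm:dp}) uses only the law of large numbers and the union bound. It
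involves no entropy inequality, coding theorem, second level of blocking, or subsets of
transmitters.

The ingredients are familiar. The hash is Cover's random binning~\cite{Cover}. Resolving a
list by a hash is the hash-and-forward idea of Cover and Kim~\cite{CoverKim}, used for
Slepian-Wolf problems by Timo and Wigger~\cite{TW}. The accounting
$H(X)-H(Y)=H(X|Y)-H(Y|X)$ is that of the bits-back argument~\cite{HvC}. Shifting rates by
entropies and treating the noise as shared randomness both come from~\cite{BG}. We claim only
the way they are combined here, which we have not seen elsewhere.

\subsection{Structure of the paper}
Section~\ref{sec:main} contains the whole proof and depends on nothing after it.
Sections~\ref{sec:side}--\ref{sec:cond} apply it to the examples of~\cite{BG}, and
Section~\ref{sec:fork} includes a counterexample to~\cite[Theorem 7]{BG}. The appendix deals
with single-letter regions. We do not revisit the results of~\cite{BG} on local
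perturbations, two-way channels or secure simulation.

\subsection{Notation}
Alphabets are finite and logarithms are in base two. We write $[k]=\{1,\dots,k\}$. A source
is a tuple $X=(X_1,X_2,\dots)$, its subtuple indexed by $S$ is $X_S$, and $X^n$ consists of
$n$ independent copies of $X$, with components $X_i^n=(X_{i1},\dots,X_{in})$. We say that $Y$
is obtained from $X$ by \emph{local channels} if $p(y|x)=\prod_i p(y_i|x_i)$. A conditional
distribution given an event of probability zero is an arbitrary distribution.

%*****************************************************
\section{From rate regions to measures of correlation}\label{sec:main}
Suppose that each source $X$ is assigned a region $\cR(X)\subseteq\mathbb R^m$ such that
\begin{align}\label{eq:add}
\cR(X^n)=n\,\cR(X),\qquad n\geq 1.
\end{align}
For $\mu\in\mathbb R^m$ and real numbers $\theta_S$, one for each non-empty set $S$ of
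components, let
\begin{align}\label{eq:G}
G_X(\mu,\theta)=\sup_{R\in\cR(X)}\Big[\mu\cdot R+\sum_S\theta_SH(X_S)\Big],
\end{align}
where infinite values are allowed. Freeze any of the parameters at any values. The dual
region $\Upsilon(X)$ is the set of values of the remaining parameters for which $G_X\leq 0$.

\begin{theorem}[{\cite[Theorem 1]{BG}}]\label{thm:tens}
For every $n\geq1$ we have $G_{X^n}=nG_X$ and $\Upsilon(X^n)=\Upsilon(X)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:add},
$G_{X^n}=\sup_{R\in\cR(X)}\big[\mu\cdot nR+\sum_S\theta_S\,nH(X_S)\big]=nG_X$,
which has the sign of $G_X$.
\end{proof}

For closed convex regions the identity $G_{X^n}=nG_X$ is in fact a restatement
of~\eqref{eq:add}, since such a region is determined by its support function
$G_X(\cdot,0)$.

\subsection{Networks with helpers}
Consider $m$ encoders and $d$ receivers. Encoder $i$ observes $X_i^N$ and emits one message
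$f_i(X_i^N)$. The first $k$ encoders are \emph{transmitters} and the others are
\emph{helpers}. Each receiver hears a fixed set of encoders, and must recover $X_i^N$ for
every transmitter $i$ that it hears. Every transmitter is heard by some receiver. These are
essentially the normal source networks of~\cite{CK}.

The region $\cR(X)$ consists of those $R\in[0,\infty)^m$ such that, for every $\delta>0$ and
all large $N$, there is a code in which encoder $i$ has at most $2^{N(R_i+\delta)}$ messages
and the probability that some receiver errs is at most $\delta$. This region
satisfies~\eqref{eq:add}. Indeed, a code of length $N$ for $X^n$ is the same thing as a code
of length $nN$ for $X$. For lengths not divisible by $n$, the transmitters append their fewer
than $n$ leftover symbols uncoded.

Put $h(X)=(H(X_1),\dots,H(X_k),0,\dots,0)\in\mathbb R^m$. Following~\cite{BG}, we use the
special case of~\eqref{eq:G} given by
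\begin{align}\label{eq:Gnet}
G_X(\lambda)=\sup_{R\in\cR(X)}\lambda\cdot\big(h(X)-R\big),\qquad\lambda\in\mathbb R^m.
\end{align}
As before, $\Upsilon(X)$ is the set where $G_X\leq0$, possibly with some coordinates of
$\lambda$ frozen. It tensorizes because $G_{X^n}=nG_X$.

\subsection{Data processing}

\begin{theorem}\label{thm:dp}
In any network as above, if $Y$ is obtained from $X$ by local channels, then
\begin{align}\label{eq:incl}
\cR(Y)-h(Y)\subseteq\cR(X)-h(X).
\end{align}
Consequently $G_Y\leq G_X$ and $\Upsilon(X)\subseteq\Upsilon(Y)$.
\end{theorem}

\begin{proof}
The last sentence follows from~\eqref{eq:Gnet} and~\eqref{eq:incl}. The channels can be
applied one after another, so in proving~\eqref{eq:incl} we may assume that only one
component $i$ is changed. Take $R\in\cR(Y)$, $0<\delta<1/2$, a large $N$, and a corresponding
code for $Y$, which we call the old code.

Let $p(\by|\bx)$ and $p(\bx|\by)$ be the conditional distributions of the pair
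$(X_i^N,Y_i^N)$. Independently of the sources, draw a table $\phi$ with independent entries
$\phi(\bx)\sim p(\cdot|\bx)$, and realize $Y_i^N$ as $\phi(X_i^N)$. All parties may use this
table, and the hash chosen below, because in the end we can fix values of both for which the
error probability is at most its average. Encoders other than $i$, and receivers that do not
hear $i$, follow the old code. If $i$ is a helper, it sends $f_i(\phi(X_i^N))$, every
receiver follows the old code, and we are done.

So let $i$ be a transmitter. We must achieve the rate $R_i'=R_i+H(X_i)-H(Y_i)$. Let
$$\gamma=2^{N(H(X_i)-H(Y_i)+\delta)},\qquad
T=\big\{(\bx,\by)\,\big|\;p(\by|\bx)\leq\gamma\,p(\bx|\by)\big\}.$$
At the true pair $(X_i^N,Y_i^N)$, the quantity $\log\big(p(\by|\bx)/p(\bx|\by)\big)$ is a sum
of $N$ i.i.d.\ terms, whose mean is $H(X_i)-H(Y_i)$ by Bayes' rule. Hence for large $N$ the
true pair lies in $T$ with probability at least $1-\delta$.

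\medskip\noindent\emph{The list.}
A receiver that hears $i$ runs its old decoder on the other messages it hears, together with
each possible old message of encoder $i$. Let $L$ be the set of resulting estimates of
$Y_i^N$, so that $|L|\leq2^{N(R_i+\delta)}$. The receiver forms
$$K=\big\{\bx\,\big|\;\phi(\bx)\in L,\ (\bx,\phi(\bx))\in T\big\}.$$
With probability at least $1-2\delta$, the old code succeeds and the true pair lies in $T$.
In that event $X_i^N\in K$ at every such receiver. Since $L$ is a function of the other
sources, it is independent of $\phi$. Therefore
\begin{align}\label{eq:count}
\E\big[\,|K|\;\big|\;L\big]=\sum_{\by\in L}\ \sum_{\bx:(\bx,\by)\in T}p(\by|\bx)
\leq\gamma\sum_{\by\in L}\sum_{\bx}p(\bx|\by)=\gamma|L|\leq2^{N(R_i'+2\delta)}.
\end{align}
As $\E|K|\geq1-2\delta$ for all large $N$, and $\delta$ is arbitrary, this also shows that
$R_i'\geq0$.

\medskip\noindent\emph{The hash.}
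Transmitter $i$ sends $b(X_i^N)$, where $b$ is an independent, uniformly random function into
a set of size $\lceil2^{N(R_i'+3\delta)}\rceil\leq2^{N(R_i'+4\delta)}$. By~\eqref{eq:count}
and the union bound, the probability that another element of $K$ has the same hash is at most
$2^{-N\delta}$. Barring this, the receiver finds $X_i^N$ in $K$, computes the old message
$f_i(\phi(X_i^N))$, and recovers its remaining sources with the old decoder. The total error
probability is at most $2\delta+d\,2^{-N\delta}$. Since $\delta$ is arbitrary,
$R-h(Y)+h(X)\in\cR(X)$.
\end{proof}

%*****************************************************
\section{Example 1: One helper and separate receivers}\label{sec:side}
Take $m=k+1$, freeze $\lambda_{k+1}=1$, and let receiver $i\in[k]$ hear encoders $i$ and
$k+1$. Then~\eqref{eq:Gnet} is the function $G^s$ of~\cite[Section 4]{BG}, and for $k=1$ it is
the function $G^h$ of~\cite[Section 3]{BG}. By Theorems~\ref{thm:tens} and~\ref{thm:dp}, both
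are additive and do not increase under local channels. Their duals $\Upsilon^s$ and
$\Upsilon^h$ are therefore tensorizing measures of correlation. The single-letter form of
this statement, \cite[Theorem 3]{BG}, is proved in the appendix without a capacity theorem.

When the helper observes $X_{k+1}=X_{[k]}$ we get the Gray-Wyner network~\cite{GW}. For the
rest of this section write $X=X_{[k]}$, and denote the rate region by $\cR^{g}(X)$ and its
dual by $\fR(X)$. In~\cite{BG} this dual is identified with the hypercontractivity ribbon by
means of a theorem of Nair~\cite{Nair}. Theorem~\ref{thm:tens} shows that it tensorizes.
Theorem~\ref{thm:dp} does not apply literally, since the same noise now affects a transmitter
and the helper, but its proof does.

\begin{theorem}\label{thm:gw}
If no $X_i$ is constant and $Y$ is obtained from $X$ by local channels, then
$\fR(X)\subseteq\fR(Y)$.
\end{theorem}

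\begin{proof}
We claim that if $R\in\cR^g(Y)$ and $R'=R-h(Y)+h(X)$ is non-negative, then $R'\in\cR^g(X)$.
Change one component at a time as in the proof of Theorem~\ref{thm:dp}, and let the helper
also apply $\phi$ to $X_i^N$ before using its old encoder. Now $L$ depends on $\phi$, but only
through the entry $\phi(X_i^N)$. Given the sources and this entry, the other entries keep
their distributions. So the sum in~\eqref{eq:count} bounds the conditional expectation of
$|K\setminus\{X_i^N\}|$. Together with the assumption $R_i'\geq0$, this is all that the
hashing step needs, and the claim follows.

Let $\lambda\in\fR(X)$ and $R\in\cR^g(Y)$. Compressing each component separately achieves
$h(Y)$, so time sharing achieves $h(Y)+t(R-h(Y))$ for $0<t<1$. Since every $H(X_i)$ is
positive, the vector $h(X)+t(R-h(Y))$ is non-negative for small $t$, and by the claim it lies
in $\cR^g(X)$. Hence $t\lambda\cdot(h(Y)-R)\leq0$, which gives $\lambda\in\fR(Y)$.
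\end{proof}

Some such hypothesis is needed with this definition of $\fR$. If $k=1$, $X_1$ is constant and
$Y_1$ is a fair bit, then $\lambda_1=2$ belongs to $\fR(X)$ but not to $\fR(Y)$.

%*****************************************************
\section{Example 2: The fork network}\label{sec:fork}
Again take $m=k+1$ and $\lambda_{k+1}=1$, but let a single receiver hear every encoder.
Then~\eqref{eq:Gnet} is the function $G^f$ of~\cite[Section 5]{BG}. With no further argument,
Theorems~\ref{thm:tens} and~\ref{thm:dp} show that its dual $\Upsilon^f$ tensorizes and
satisfies data processing.

For $k=2$, Theorem~7 of~\cite{BG} asserts the same two properties for a single-letter region.
By the chain rule, for $\lambda_1\geq\lambda_2\geq0$ the condition defining that region reads
\begin{align}\label{eq:fork}
\lambda_1I(X_1;UX_2)+\lambda_2I(X_2;U)\leq I(X_3;U),\qquad\forall\,p(u|x_3).
\end{align}
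The next example shows that this region does not tensorize, and so in general it is not the
dual of the rate region.

\begin{example}
Let $X_1$ be a fair bit. Let $X_2$ be independent of $X_1$, with values $0,1,e$ of
probabilities $1/4,1/4,1/2$. Put $X_3=X_1$ if $X_2=e$, and $X_3=X_2$ otherwise. Then $X_3$ is
a fair bit, both unconditionally and given $X_2=e$. So for every $p(u|x_3)$,
$$I(X_1;UX_2)=I(X_1;U|X_2)=\tfrac12I(X_3;U),$$
and $(\lambda_1,\lambda_2)=(2,0)$ satisfies~\eqref{eq:fork}. For two copies take
$U=X_{31}\oplus X_{32}$. Then $I(X_3^2;U)=1$, whereas $I(X_1^2;UX_2^2)=H(U|X_2^2)=3/4$. Thus
$(2,0)$ violates~\eqref{eq:fork} for two copies.
\end{example}

What~\eqref{eq:fork} misses is that the receiver may decode $X_2$ first, which lets the helper
compress its message against $X_2$. This suggests the condition
\begin{align}\label{eq:fork2}
\lambda_1I(X_1;UX_2)+\max\{\lambda_2,1\}\,I(X_2;U)\leq I(X_3;U),\qquad\forall\,p(u|x_3),
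\end{align}
with the indices $1$ and $2$ exchanged when $\lambda_2>\lambda_1$. The appendix shows that the
region so defined has both properties. In particular, \cite[Theorem 7]{BG} is correct in the
quadrant $\lambda_1,\lambda_2\geq1$.

%*****************************************************
\section{Conditional regions}\label{sec:cond}
As in~\cite[Section 6]{BG}, suppose that all parties also observe $Z^N$, and allow local
channels $p(y_i|x_i,z)$. Theorems~\ref{thm:tens} and~\ref{thm:dp} then hold with all
entropies conditioned on $Z$. For the first, use $H(X_S^n|Z^n)=nH(X_S|Z)$. For the second,
draw entries $\phi(\bx,\bz)\sim p(\cdot|\bx,\bz)$ and define $T$ by
$p(\by|\bx,\bz)\leq\gamma\,p(\bx|\by,\bz)$. The logarithm of the ratio now has mean
$H(X_i|Z)-H(Y_i|Z)$ per letter, and~\eqref{eq:count} holds given $L$ and $Z^N$. Nothing else
changes. The same substitutions give the conditional form of Theorem~\ref{thm:gw}, provided
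that $H(X_i|Z)>0$ for every $i$.

%*****************************************************
\section{Conclusion and Future Work}
The dual of a network with helpers tensorizes by a change of scale, and it satisfies data
processing by the single estimate~\eqref{eq:count}. Neither step needs a formula for the rate
region. We do not know whether, with several helpers, the dual for a product of two
\emph{different} sources is always the intersection of their duals.

%*****************************************************
\appendix
\section{The single-letter regions}
For completeness we treat the single-letter statements directly. The method is the usual
chain rule argument of~\cite{AK, Wyner}, also used in~\cite[Appendix C]{BG}, and is not new.

\begin{theorem}
Fix $\lambda_1,\dots,\lambda_k\geq0$ and $\nu\geq1$. For a source $(X_1,\dots,X_k,B,W)$
consider the property
\begin{align}\label{eq:P}
\sum_{i=1}^k\lambda_iI(X_i;UB)+\nu I(B;U)\leq I(W;U),\qquad\forall\,p(u|w).
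\end{align}
It is preserved by local channels, and it holds for $n$ copies if and only if it holds for
one.
\end{theorem}

With $B$ constant and $W=X_{k+1}$ this is~\cite[Theorem 3]{BG}. With $k=1$, $B=X_2$, $W=X_3$
and $\nu=\max\{\lambda_2,1\}$ it is the claim about~\eqref{eq:fork2}.

\begin{proof}
Let primes denote the outputs of local channels, and let $U$ be generated from $W'$. Then
$U-W-X_{[k]}B$ is a Markov chain, and
$$I(X_i';UB')\leq I(X_i;UB),\qquad I(B';U)\leq I(B;U),\qquad I(W;U)\leq I(W';U).$$
So~\eqref{eq:P} passes to the outputs. In particular it passes from $n$ copies to one.

For the other direction, the Markov chain lets us rewrite the inequality in~\eqref{eq:P} as
\begin{align}\label{eq:P2}
\sum_i\lambda_iI(X_i;UB)+(\nu-1)I(B;U)\leq I(W;U|B).
\end{align}
Given $p(u|w^n)$, put $V_t=(U,W^{t-1},(B_s)_{s\neq t})$. Then
$V_t-W_t-(X_{1t},\dots,X_{kt},B_t)$ is a Markov chain. The chain rule and the independence of
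the copies give
\begin{align*}
I(X_i^n;UB^n)&=\sum_tI(X_{it};UB^nX_i^{t-1})\leq\sum_tI(X_{it};V_tB_t),\\
I(B^n;U)&=\sum_tI(B_t;UB^{t-1})\leq\sum_tI(B_t;V_t),\\
I(W^n;U|B^n)&=\sum_tI(W_t;U|B^nW^{t-1})=\sum_tI(W_t;V_t|B_t).
\end{align*}
In the first line we used that, given $(W^{t-1},B^{t-1})$, the block $X_i^{t-1}$ is
independent of $(U,X_{it},B_t,\dots,B_n)$. Applying~\eqref{eq:P2} to each $V_t$ and summing
over $t$ yields~\eqref{eq:P2} for $n$ copies.
\end{proof}

\end{document}
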